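\documentclass{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=\textit{\roman*})}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UHP}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\lawto}{\xrightarrow[N\to\infty]{\mathrm{law}}}
\newcommand{\sine}{\mathrm{sine}_\beta}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
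\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Operator level bulk limits from spectral data\\ via stationary canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Operator limits of \(\beta\)-ensembles are usually proved by following independent matrix entries, and convergence of the spectrum is deduced afterwards. We show that in the bulk the implication can be reversed, for arbitrary canonical systems and arbitrary limits. The canonical system of a stationary random measure has a length, measured by exponential type, equal to \(2\pi\) times the density of the support. If the spectral data of a sequence of Jacobi matrices, seen from a random energy, converge to those of such a measure, then the matrices converge to its canonical system. The point reached after \(n\) rows is determined by the density of states of those rows. No independence, Szeg\H{o}, regularity or separation condition is assumed. We deduce local limits for the Christoffel--Darboux kernels of random measures, including empirical measures, and asymptotics in measure for the Christoffel function of an arbitrary measure. We also deduce that the tridiagonal model of any ensemble with \(\sine\) statistics converges, at an averaged energy, to the stochastic sine operator.
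\end{abstract}

\section{Introduction}

In a \(\beta\)-ensemble, \(N\) particles on the real line are distributed with a density proportional to
\begin{equation}\label{eq.beta}
\prod_{1\le j<k\le N}|\lambda_j-\lambda_k|^\beta\prod_{j=1}^N e^{-\beta NV(\lambda_j)}.
\end{equation}
On the scale of the mean spacing they are described by random operators, as Edelman and Sutton~\cite{ES} predicted from the tridiagonal models of~\cite{DE}. One finds the stochastic Airy operator at a soft edge~\cite{RRV}, the stochastic Bessel operator at a hard edge~\cite{RR}, and the stochastic sine operator in the bulk~\cite{VV17}. All three are canonical systems. Painchaud and Paquette~\cite{PP} and Painchaud~\cite{Pai} used this to show that the two edge operators converge at high energy to the sine operator, and canonical systems are put forward in~\cite{PP} as a common framework for all limits of \(\beta\)-ensembles.

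These proofs start from explicit independent noise, follow the solutions of the eigenvalue equation, and reach the spectrum at the end. For most models the available information is of the opposite kind. We know the local spectral statistics of a \(\beta\)-ensemble with a general potential, of a Wigner matrix, or of a sample of independent points, but the entries of the corresponding tridiagonal matrix are dependent and hard to access. Two questions arise. Which bulk limits come with an operator? Does convergence of the spectral data force convergence of the operator, row by row? We show that every stationary limit has an operator, and that the second answer is yes once the energy is averaged.

\paragraph{Canonical systems and Jacobi matrices.}

We follow the conventions of~\cite{Pai,Rem}.

\begin{definition}
A \emph{canonical system} is an equation
\[
Jf'=-zHf\quad\text{on }[0,\infty),\qquad J\defeq\begin{pmatrix}0&-1\\1&0\end{pmatrix},
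\]
where the real \(2\times2\) matrix \(H\) is locally integrable, positive semi-definite and nonzero a.e., and \(\int_0^\infty\tr H=\infty\). It is \emph{trace normed} if \(\tr H=1\) a.e., which can always be arranged by a time change.
\end{definition}

The \emph{transfer matrix} \(T(s,z)\) is the matrix solution with \(T(0,z)=I_2\), and \(u=(u_1,u_2)\) denotes its first column. The \emph{kernel} and the \emph{type} of the system at time \(s\) are
\[
K_s(z,w)\defeq\int_0^s u(r,w)^*H(r)u(r,z)\dd r
\qquad\text{and}\qquad
\tau(s)\defeq2\int_0^s\sqrt{\det H(r)}\dd r .
\]
For \(z\) in the upper half-plane \(\UHP\), the \emph{Weyl--Titchmarsh function} is \(m(z)\defeq f_1(0)/f_2(0)\), where \(f\neq0\) is a solution with \(\int f^*Hf<\infty\). Unless \(m\equiv\infty\), it has the form
\[
m(z)=\alpha+\gamma z+\int\Bigl(\frac1{x-z}-\frac{x}{1+x^2}\Bigr)\nu(\dd x).
\]
We call \(\nu\) the \emph{spectral measure} and \(\gamma z\) the \emph{linear term}. A boundary condition at a finite endpoint is encoded by continuing \(H\) as a constant rank one matrix.

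Let \(\mu\) be a probability measure with finite moments. Let \(p_k\) be its orthonormal polynomials, let \(q_k(z)\defeq\int\frac{p_k(z)-p_k(x)}{z-x}\mu(\dd x)\), and set \(v_k\defeq(p_k,q_k)^\tp\). The Jacobi matrix of \(\mu\) is represented by a canonical system with \(H=v_k(0)v_k(0)^\tp\) on \([k,k+1)\) and \(m(z)=\int\mu(\dd x)/(x-z)\). Its kernel at time \(n\) is the Christoffel--Darboux kernel \(\sum_{k<n}p_k(z)\overline{p_k(w)}\).

The \emph{stochastic sine operator} is the system on \([0,1)\) with coefficient matrix
\begin{equation}\label{eq.sine}
\tilde R_\beta(r)\defeq\frac{X(\zeta)^\tp X(\zeta)}{2\Im\zeta}\bigg|_{\zeta=\mathcal B_\beta(-\log(1-r))},
\qquad
X(\zeta)\defeq\begin{pmatrix}1&-\Re\zeta\\0&\Im\zeta\end{pmatrix}.
\end{equation}
Here \(\mathcal B_\beta\) is a hyperbolic Brownian motion in \(\UHP\) with variance \(4/\beta\) started at \(i\). For \(\beta>2\) one requires \(f(1)\) to be parallel to \((\Re\mathcal B_\beta(\infty),1)\). This system has \(\tau(r)=r\), and its spectrum, the \(\sine\) process, has density \(1/2\pi\).

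\paragraph{Stationary measures.}

A random locally finite measure \(\nu\) on \(\R\) is \emph{stationary} if its law is invariant under translations. By the ergodic theorem it has a \emph{mean density} \(\lim_L\nu([0,L))/L\) and a \emph{support density}
\[
\rho(\nu)\defeq\lim_{L\to\infty}\frac1L\dim L^2\bigl([0,L),\nu\bigr)\in[0,\infty].
\]
For a weighted point process, \(\rho(\nu)\) is the density of the points, whatever the weights. For a nonzero diffuse measure it is infinite.

For \(\ell\geq0\), let \(\mathcal D_\ell\) be the space of entire functions of exponential type at most \(\ell/2\) that are \(O(1/|x|)\) on \(\R\). When \(\int\nu(\dd x)/(1+x^2)<\infty\), we write \(\mathcal X_\ell(\nu)\) for the closure of \(\mathcal D_\ell\) in \(L^2(\nu)\).

\paragraph{Main results.}

The first result says that the relation between length and density seen in the sine operator holds for every stationary measure.

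\begin{theorem}\label{thm.stationary}
Let \(\nu\) be a stationary random measure with \(0<\int\nu(\dd x)/(1+x^2)<\infty\) a.s. Let \(H\) be a trace normed system with spectral measure \(\nu\) and no linear term. Then
\[
\tau(\infty)=2\pi\rho(\nu)\quad\text{a.s.}
\]
Moreover, for each \(\ell\geq0\), the following hold a.s.\@ on the event \(\{\ell<2\pi\rho(\nu)\}\).
\begin{enumerate}
\item There is exactly one time \(s(\ell)\) with \(\tau(s(\ell))=\ell\).
\item \(K^\nu_\ell\defeq K_{s(\ell)}\) is the reproducing kernel of \(\mathcal X_\ell(\nu)\), which is a space of entire functions. In particular it depends only on \(\nu\) and \(\ell\).
\item The measure \(K_\ell^\nu(x,x)\nu(\dd x)\) has mean density \(\ell/2\pi\).
\end{enumerate}
\end{theorem}

We next show that these systems are the bulk limits of one-dimensional operators. Let \(H_N\) be any random canonical systems, with transfer matrices \(T_N\) and Weyl--Titchmarsh functions \(m_N\). Let \(I\subset\R\) be a bounded Borel set of positive measure, and let the energy \(E\) be uniform on \(I\) and independent of the systems. Magnifying the spectrum around \(E\) by a factor \(N\) gives the system
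\begin{equation}\label{eq.shift}
H_N^E\defeq\frac1N T_N(\cdot,E)^\tp H_NT_N(\cdot,E),
\quad\text{for which}\quad
\begin{cases}
T_N^E(\cdot,z)=T_N(\cdot,E)^{-1}T_N(\cdot,E+z/N),\\
m_N^E(z)=m_N(E+z/N).
\end{cases}
\end{equation}
Fix times \(b_N\). The \emph{density of states} \(\sigma_N\) of the piece \([0,b_N]\) is the measure with mass \(1/N\) at each zero of the entry \(u_1(b_N,\cdot)\) of \(T_N\). We write \(\sigma'\) for the density of the absolutely continuous part of a measure \(\sigma\).

\begin{theorem}\label{thm.main}
Suppose that
\begin{enumerate}
\item \((E,m_N^E)\to(E,m)\) in law, compactly on \(\UHP\), where \(m\) a.s.\@ maps \(\UHP\) into \(\UHP\);
\item \(\sigma_N\to\sigma\) vaguely in probability, where \(\sigma\) is deterministic and locally finite;
\item \(\sigma'(E)<\rho(\nu)\) a.s., where \(\nu\) is the spectral measure of \(m\).
\end{enumerate}
Let \(H\) be the trace normed system of \(m\), with transfer matrix \(T\), and let \(s_E\defeq s(2\pi\sigma'(E))\). Then, jointly with \textit{i}),
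\[
\int_0^{b_N}H_N^E(r)\dd r\lawto\int_0^{s_E}H(r)\dd r
\qquad\text{and}\qquad
T_N^E(b_N,\cdot)\lawto T(s_E,\cdot)
\]
compactly on \(\C\). The convergence is joint for finitely many sequences \(b_N\) that satisfy \textit{ii}) and \textit{iii}).
\end{theorem}

\begin{remark}
Given \(E\), the limit \(m\) is automatically stationary and has no linear term (Lemma~\ref{lem.limit}), so the statement makes sense. De Branges' theory shows that \textit{i}) gives convergence of the systems after \emph{some} time change. It does not say which part of \(H_N\) produces which part of \(H\). For a Jacobi matrix, the whole limit might come from its first \(o(N)\) rows. The content of Theorem~\ref{thm.main} is that the time change is determined by the macroscopic density of states.
\end{remark}

For orthogonal polynomials, the hypothesis can be placed on the measures alone. For a random probability measure \(\mu_N\), set \(\nu_N^E(A)\defeq N\mu_N(E+A/N)\) and let \(K_{N,n}\) be its \(n\)th Christoffel--Darboux kernel.

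\begin{corollary}\label{cor.kernels}
Suppose that \((E,\nu_N^E)\to(E,\nu)\) vaguely in law. Let \(n=n_N\), and suppose that the measure with mass \(1/N\) at each zero of \(p_n\) converges vaguely in probability to a deterministic \(\sigma\) with \(\sigma'(E)<\rho(\nu)\) a.s. Then, jointly with \((E,\nu_N^E)\),
\[
\frac1NK_{N,n}\Bigl(E+\frac zN,E+\frac wN\Bigr)\lawto K^\nu_{2\pi\sigma'(E)}(z,w)
\]
compactly on \(\C^2\). Moreover, sample \(x_1,\dots,x_n\) from the law proportional to \(\prod_{j<k}(x_j-x_k)^2\prod_j\mu_N(\dd x_j)\). Then the points \(N(x_j-E)\) converge in law to a process that, given \((E,\nu)\), is determinantal with kernel \(K^\nu_{2\pi\sigma'(E)}\) with respect to \(\nu\).
\end{corollary}

The sine kernel corresponds to Lebesgue measure, and the discrete sine kernel to a lattice. Every ergodic \(\nu\) of mean density \(1\) occurs as a limit: restrict one sample to \([0,N]\) and rescale. The corollary has content even for one fixed measure, on which it places no regularity condition.

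\begin{corollary}\label{cor.fixed}
Let \(\mu\) be a probability measure with finite moments. Along any subsequence on which the normalized zero counting measures of \(p_n\) converge vaguely to a measure \(\sigma\),
\[
\frac1n\sum_{k<n}p_k(x)^2\longrightarrow\frac{\sigma'(x)}{\mu'(x)}
\]
in Lebesgue measure on bounded subsets of \(\{\mu'>0\}\).
\end{corollary}

For \(N\times N\) matrices the density of states need not be assumed, since it is forced by the spectrum. Let \(g\) be a bounded probability density with compact support, and let \(m_g(E)\defeq\lim_{y\downarrow0}\int g(x)\dd x/(x-E-iy)\). For \(t\in(0,1)\), let \(\sigma_t\) be the unique minimizer of the logarithmic energy
\[
\mathcal E(\sigma)\defeq-\iint\log|x-y|\,\sigma(\dd x)\sigma(\dd y)
\qquad\text{subject to}\qquad
0\le\sigma\le g\dd x,\quad\sigma(\R)=t.
\]
Set \(I_t\defeq\{\sigma_t'<g\}\).

\begin{theorem}\label{thm.matrices}
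Let \(\mu_N=\sum_{j=1}^Nw_j\delta_{\lambda_j}\) be random probability measures, and let \(E\) be uniform on \(I=\{g>0\}\). Suppose that \(\frac1N\sum_j\delta_{\lambda_j}\to g\dd x\) weakly in probability, and that \((E,\nu_N^E)\to(E,\nu)\) in law with \(\rho(\nu)=g(E)\) a.s. Let \(n=\lfloor tN\rfloor\) with \(t\in(0,1)\).
\begin{enumerate}
\item The measure with mass \(1/N\) at each zero of \(p_n\) converges in probability to \(\sigma_t\). Hence Corollary~\ref{cor.kernels} applies conditionally on \(E\in I_t\).
\item Suppose also that \(\nu\) has mean density \(g(E)\) a.s. Then \((E,m_N^E)\to(E,m)\) in law, where \(m\) has spectral measure \(\nu\) and no linear term, and is normalized by \(m(iy)\to m_g(E)\) in probability as \(y\to\infty\). If \(H\) is its trace normed system, then conditionally on \(E\in I_t\),
\[
\frac1N\sum_{k<n}v_k(E)v_k(E)^\tp\lawto\int_0^{s(2\pi\sigma_t'(E))}H(r)\dd r,
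\]
and the transfer matrices converge as in Theorem~\ref{thm.main}.
\end{enumerate}
\end{theorem}

For example, the empirical measure of \(N\) independent points with density \(g\) satisfies all the hypotheses, with \(\nu\) a Poisson process of intensity \(g(E)\). Its Jacobi matrix therefore has an operator limit, the canonical system of the Poisson process. The same holds for the GUE eigenvalues with equal weights. The limit then has spectrum \(\mathrm{sine}_2\) but is not the sine operator. With Dirichlet weights one recovers the sine operator.

\begin{corollary}\label{cor.sine}
Let \(\beta>0\), and let \(E\) be uniform on \(\{g>0\}\). Suppose that \(\frac1N\sum_j\delta_{\lambda_j}\to g\dd x\) in probability, and that the points \(2\pi Ng(E)(\lambda_j-E)\) converge in law, jointly with \(E\), to a \(\sine\) process independent of \(E\). Let \((w_j)\) be an independent Dirichlet vector with parameters \(\beta/2\). Then, conditionally on \(E\in I_t\),
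\[
\frac1N\sum_{k<\lfloor tN\rfloor}v_k(E)v_k(E)^\tp\lawto
2X\bigl(m_g(E)\bigr)^\tp\Bigl(\int_0^{\sigma_t'(E)/g(E)}\tilde R_\beta(r)\dd r\Bigr)X\bigl(m_g(E)\bigr).
\]
This holds jointly for finitely many \(t\), and jointly with the convergence of the transfer matrices and Weyl--Titchmarsh functions.
\end{corollary}

\begin{remark}
The hypothesis on the eigenvalues is bulk universality at an averaged energy. It is known for~\eqref{eq.beta} with large classes of potentials~\cite{BEY12,BEY14,Shc}, for Wigner matrices~\cite{ESY}, and for random regular graphs~\cite{HHW}. Dirichlet weights are those of the tridiagonal model of~\eqref{eq.beta}~\cite{DE,KRV}. For \(\beta=1,2\) they also arise when any symmetric or Hermitian matrix is tridiagonalized from a uniformly random unit vector.
\end{remark}

\paragraph{Related work on operator limits and kernel asymptotics.}

Besides~\cite{PP,Pai}, convergence to the sine operator is known for the circular ensembles~\cite{VV20}, and the phase analysis of the Gaussian ensembles in~\cite{VV09} is its precursor. Operator level universality at the soft edge was proved by Krishnapur, Rider and Vir\'ag~\cite{KRV}; see also~\cite{Kwa}. Corollary~\ref{cor.sine} is a bulk counterpart.

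The closest work in method is that of Eichinger, Luki\'c and Simanek~\cite{ELS} and of Eichinger, Luki\'c and Woracek~\cite{ELW}. The idea of deriving kernel limits from the continuity of de Branges' correspondence is theirs. They treat deterministic, scale invariant limits, and choose the scale in terms of the kernel on the diagonal, so that no time change has to be identified. That choice is not available for a limit with its own length scale, such as a point process.

Relating the diagonal of the kernel to the density of states is a classical problem. It was solved almost everywhere under Szeg\H{o} and regularity conditions in~\cite{MNT,Tot}, and for ergodic Jacobi matrices in~\cite{ALS}. Lubinsky~\cite{Lub} proved sine kernel universality in measure for arbitrary compactly supported measures, again with the scale set by the diagonal. Discrete measures with regularly spaced nodes and analytic weights are treated in~\cite{BKMM}. The constrained energy problem is due to Rakhmanov~\cite{Rak}. It is known to govern the zeros under separation or energy conditions on the nodes~\cite{Bec,Kui}, which Theorem~\ref{thm.matrices} replaces by the existence of a local limit.

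Several ideas in our proofs come from elsewhere. Stationary Herglotz functions were studied by Aizenman and Warzel~\cite{AW}. The monotonicity in Lemma~\ref{lem.monotone} is a finite volume version of a property of the Lyapunov exponent used in Kotani theory~\cite{Kot}. Matching a pointwise lower bound with an integrated upper bound goes back to~\cite{Sim,ALS}. The dimension count in Section~\ref{sec.stationary} is the standard one for von Neumann dimensions, and Corollary~\ref{cor.kernels} resembles L\"uck's approximation theorem~\cite{Luc}.

\paragraph{Remarks on the averaging in the energy.}

The proof of Theorem~\ref{thm.main} has two halves. The lower bound on the type is pointwise in the energy, and only the matching upper bound uses averaging. We make no claim of convergence at a fixed energy. We also do not describe the law of the limit \(H\) by a stochastic differential equation, except in the setting of Corollary~\ref{cor.sine}.

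\paragraph{Organization of the paper.}

Section~\ref{sec.setup} collects the facts we need about canonical systems and gives two ways of computing the type. Theorem~\ref{thm.stationary} is proved in Section~\ref{sec.stationary} and Theorem~\ref{thm.main} in Section~\ref{sec.convergence}. Section~\ref{sec.jacobi} specializes to Jacobi matrices and contains the proofs of Theorem~\ref{thm.matrices} and of the corollaries.

\section{Canonical systems and the setup for the convergence}\label{sec.setup}

Everything in this section is deterministic. We first recall standard results. We then show that the type can be read off from the growth of the transfer matrix, and also from the diagonal of the kernel.

\subsection{Basic properties}

A time \(s\) is \emph{regular} if it is not interior to an interval on which the range of \(H\) is a fixed line. The regular times form a closed set. Put \(D_s\defeq u_1(s,\cdot)-iu_2(s,\cdot)\) and \(F^\#(z)\defeq\overline{F(\bar z)}\). Let \(B_s\) be the space of entire \(F\) such that \(F/D_s\) and \(F^\#/D_s\) lie in the Hardy space \(H^2(\UHP)\), with
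\begin{equation}\label{eq.norm}
\|F\|^2\defeq\frac1\pi\int_\R\frac{|F(x)|^2}{|D_s(x)|^2}\dd x .
\end{equation}
We use the following results from~\cite{dB} and~\cite[Chapters~3--5]{Rem}.
\begin{enumerate}[label=(F\arabic*),itemsep=2pt,topsep=3pt]
\item The map \(H\mapsto m\) is a bijection from trace normed systems onto the compact space of generalized Herglotz functions. If \(m_N\to m\) compactly, then \(\int_0^sH_N\to\int_0^sH\) and \(T_N(s,z)\to T(s,z)\), compactly in \((s,z)\). A finite \(m\) has a linear term if and only if \(H_{11}\) vanishes on an initial interval.
\item \(B_s\) is a Hilbert space with reproducing kernel
\[
K_s(z,w)=\frac{u_2(s,z)u_1(s,\bar w)-u_1(s,z)u_2(s,\bar w)}{z-\bar w}.
\]
If \(F\in B_s\) vanishes at a nonreal \(w\), then \(F(z)/(z-w)\in B_s\). Also \(\int|D_s(x)|^{-2}(1+x^2)^{-1}\dd x<\infty\).
\item If \(m\) is finite and has no linear term, then the spaces \(B_s\) with \(s\) regular are isometrically contained in \(L^2(\nu)\). They increase with \(s\), and their union is dense.
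\item The entries of \(T(s,\cdot)\) are real entire functions of bounded type in each half-plane, and \(u_1(s,\cdot)\) has only real zeros. The functions \(u_1(s,\cdot)\), \(D_s\) and \(T(s,\cdot)\) have exponential type \(\tau(s)/2\), which is attained along the positive imaginary axis. This is the Krein--de Branges formula.
\end{enumerate}

For real \(x\), write \(u(s,x)=|u(s,x)|(\cos\phi,\sin\phi)\), where \(\phi=\phi(s,x)\) is continuous and \(\phi(0,x)=0\). Then \(\phi(s,0)=0\), and
\begin{equation}\label{eq.phase}
|u|^2\,\partial_s\phi=x\,u^\tp Hu,
\qquad
|u|^2\,\partial_x\phi=K_s(x,x).
\end{equation}
So \(\phi\) is nondecreasing in \(x\), and nondecreasing in \(s\) when \(x>0\). The zeros of a real linear combination of \(u_1(s,\cdot)\) and \(u_2(s,\cdot)\) are the points where \(\phi(s,\cdot)\) takes a prescribed value modulo \(\pi\). Hence two such combinations, neither identically zero, have zero counts in any interval that differ by at most \(2\). We refer to this as \emph{interlacing}. By (F4) and the Cartwright--Levinson theorem~\cite[Lecture~17]{Lev}, the zeros of \(u_1(s,\cdot)\) have density \(\tau(s)/2\pi\) on each half-line. Therefore
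\begin{equation}\label{eq.cartwright}
\lim_{x\to\pm\infty}\frac{\phi(s,x)}x=\frac{\tau(s)}2 .
\end{equation}

The formulas in~\eqref{eq.shift} follow by differentiating \(T_N(\cdot,E)^{-1}T_N(\cdot,E+z/N)\) and using that \(M^{-1}J=JM^\tp\) when \(\det M=1\).

\subsection{A comparison between scales}

The next lemma lets us pass from the macroscopic scale to the microscopic one. Set
\[
a_s\defeq\tfrac12\bigl(T_{11}+T_{22}+iT_{12}-iT_{21}\bigr)(s,\cdot).
\]

\begin{lemma}\label{lem.monotone}
The function \(y\mapsto y^{-1}\log|a_s(iy)|\) is nonincreasing on \((0,\infty)\) and tends to \(\tau(s)/2\). If \(\xi_j\) are the zeros of \(u_1(s,\cdot)\) and \(0<y\le Y\), then
\[
\frac{\log|a_s(iy)|}y\geq\frac1{2Y}\sum_j\log\Bigl(1+\frac{Y^2}{\xi_j^2}\Bigr)-\frac{\log2}Y .
\]
\end{lemma}

\begin{proof}
Fix \(z\in\UHP\). Along a solution \(f\), the quantity
\[
Q(f)\defeq|f_1-if_2|^2-|f_1+if_2|^2=4\Im(\bar f_1f_2)
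\]
has derivative \(4(\Im z)f^*Hf\geq0\). Take \(f(0)=(1+\zeta,\,i(1-\zeta))\) with \(|\zeta|\le1\), so that \(Q(f(0))=4(1-|\zeta|^2)\). At time \(s\) we have \(f_1-if_2=2(a_s(z)+\zeta b)\) for some \(b\) not depending on \(\zeta\).

The choice \(\zeta=0\) gives \(|a_s(z)|\geq1\). Since \(a_s(z)+\zeta b\neq0\) for all \(|\zeta|<1\), we have \(|b|\le|a_s(z)|\). The choice \(\zeta=1\) gives \(f=2u\), so \(D_s(z)=a_s(z)+b\). As \(Q(u)\geq0\), we get
\[
|u_1(s,z)|\le|D_s(z)|\le2|a_s(z)|.
\]

Thus \(\log|a_s|\) is a nonnegative harmonic function on \(\UHP\). By the Herglotz representation,
\[
\frac{\log|a_s(iy)|}{y}=c+\int\frac{\eta(\dd x)}{x^2+y^2}
\]
for some \(c\geq0\) and some positive measure \(\eta\), and this is nonincreasing in \(y\). The limit is \(\tau(s)/2\) by (F4), because \(|u_1|/2\le|a_s|\le2\|T\|\). Finally, \(u_1(s,\cdot)\) is real, has exponential type and real zeros, and equals \(1\) at \(0\). Hadamard's factorization gives \(|u_1(s,iY)|^2=\prod_j(1+Y^2/\xi_j^2)\), and the inequality follows.
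\end{proof}

\subsection{The type as a density}

\begin{lemma}\label{lem.density}
Suppose that \(m\) is finite and has no linear term. If \(s\) is regular, then
\[
\lim_{y\to\infty}\frac1\pi\int\frac{y}{x^2+y^2}K_s(x,x)\,\nu(\dd x)=\frac{\tau(s)}{2\pi}.
\]
\end{lemma}

\begin{proof}
Fix \(y>0\). Choose an orthonormal basis \((F_j)\) of \(B_s\) in which all elements but at most one vanish at \(iy\). Then \(K_s(x,x)=\sum_j|F_j(x)|^2\). We compare the integrals of \(y|F_j(x)|^2/(x^2+y^2)\) against \(\nu\) and against \(\dd x/(\pi|D_s|^2)\).

If \(F_j(iy)=0\), both integrals equal \(y\|F_j/(\cdot-iy)\|^2\), by (F2) and (F3). For the remaining element, both lie in \([0,1/y]\). Summing over \(j\) and using~\eqref{eq.phase},
\[
\biggl|\int\frac{yK_s(x,x)}{x^2+y^2}\nu(\dd x)-\frac1\pi\int\frac{y\,\partial_x\phi(s,x)}{x^2+y^2}\dd x\biggr|\le\frac1y .
\]
By~\eqref{eq.cartwright} and an integration by parts, the second term tends to \(\tau(s)/2\).
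\end{proof}

\section{The canonical system of a stationary measure}\label{sec.stationary}

In this section we prove Theorem~\ref{thm.stationary}. We first describe the spaces \(B_s\) in terms of \(\nu\) alone, which shows that they commute with translations. We then count their dimension per unit length.

\subsection{Approximation by band-limited functions}

For \(0\le\ell<\tau(\infty)\), the times of type \(\ell\) form a compact interval \([s_-(\ell),s_+(\ell)]\). Its endpoints are regular, since \(\tau\) is constant on any interval where \(H\) has rank one. The following lemma is classical and goes back to Krein (see~\cite{DM}). We include a proof for our class \(\mathcal D_\ell\).

\begin{lemma}\label{lem.krein}
Suppose that \(m\) is finite and has no linear term. Then \(\mathcal X_\ell(\nu)=B_{s_-(\ell)}\) for \(0\le\ell<\tau(\infty)\), and \(\mathcal X_\ell(\nu)=L^2(\nu)\) for \(\ell>\tau(\infty)\).
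\end{lemma}

\begin{proof}
Both spaces are trivial when \(\ell=0\), so let \(\ell>0\).

Suppose that \(\tau(s)\geq\ell\) and \(F\in\mathcal D_\ell\). By (F4), \(F/D_s\) and \(F^\#/D_s\) are analytic on the closed half-plane, of bounded type, and of nonpositive mean type. They are square integrable on \(\R\) by (F2), so they lie in \(H^2\). Hence \(\mathcal D_\ell\subset B_s\).

Now let \(s\) be regular with \(\tau(s)<\ell\). We claim that \(B_s\subset\mathcal X_\ell(\nu)\). Let \(h\in L^2(\nu)\) satisfy \(\int hF\dd\nu=0\) for all \(F\in\mathcal D_\ell\), and set \(G(z)\defeq\int h(x)\nu(\dd x)/(x-z)\). For \(S(x)=e^{\pm i\ell x/2}\), the function \((S(x)-S(z))/(x-z)\) lies in \(\mathcal D_\ell\). Therefore
\[
S(z)G(z)=\int\frac{h(x)S(x)}{x-z}\nu(\dd x),
\]
and so \(G(iy)=O(e^{-\ell|y|/2})\) as \(y\to\pm\infty\). For \(F\in B_s\), consider the entire function
\[
\Phi(z)\defeq\int h(x)\frac{F(x)-F(z)}{x-z}\nu(\dd x)=\int\frac{h(x)F(x)}{x-z}\nu(\dd x)-F(z)G(z).
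\]
It has bounded type in both half-planes. Since \(F\) has type at most \(\tau(s)/2<\ell/2\), it tends to \(0\) in both directions along the imaginary axis. By Krein's theorem~\cite[Lecture~16]{Lev} it has exponential type zero, and so it vanishes identically. Thus \(\int hF\dd\nu/(x-iy)=F(iy)G(iy)\) decays exponentially. Multiplying by \(-iy\) and letting \(y\to\infty\) gives \(\int hF\dd\nu=0\). This proves the claim.

If \(\ell>\tau(\infty)\), the claim and (F3) give \(\mathcal X_\ell(\nu)=L^2(\nu)\). If \(\ell<\tau(\infty)\), then \(s_-(\ell')\uparrow s_-(\ell)\) as \(\ell'\uparrow\ell\). The kernels are continuous in \(s\), so the union of the spaces \(B_{s_-(\ell')}\) is dense in \(B_{s_-(\ell)}\). The two inclusions above then give \(\mathcal X_\ell(\nu)=B_{s_-(\ell)}\).
\end{proof}

\subsection{Dimension per unit length}

\begin{proof}[Proof of Theorem~\ref{thm.stationary}]
By Lemmas~\ref{lem.density} and~\ref{lem.krein}, the spaces \(\mathcal X_\ell(\nu)\) increase strictly for \(\ell<\tau(\infty)\). Hence
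\[
\tau(\infty)=\inf\{\ell:\mathcal X_\ell(\nu)=L^2(\nu)\}.
\]
The classes \(\mathcal D_\ell\) are translation invariant, so \(\tau(\infty)\) is measurable with respect to the \(\sigma\)-algebra \(\mathcal I\) of translation invariant events of \(\nu\). For the same reason,
\[
\kappa_\ell(\dd x)\defeq K_{s_-(\ell)}(x,x)\,\nu(\dd x)
\]
is a stationary random measure on the event \(\{\ell<\tau(\infty)\}\). By the ergodic theorem, its Poisson averages converge to \(\Ex[\kappa_\ell([0,1))\mid\mathcal I]\). Lemma~\ref{lem.density} then gives
\begin{equation}\label{eq.dimension}
\Ex\bigl[\kappa_\ell([0,1))\bigm|\mathcal I\bigr]=\frac\ell{2\pi}\qquad\text{on }\{\ell<\tau(\infty)\}.
\end{equation}

\emph{The time of type \(\ell\) is unique.} Work on \(\{\ell<\tau(\infty)\}\) and write \(s_\pm=s_\pm(\ell)\). As \(\ell'\downarrow\ell\) we have \(s_-(\ell')\downarrow s_+\), so \(\kappa_{\ell'}\) decreases to \(K_{s_+}(x,x)\nu(\dd x)\). By~\eqref{eq.dimension}, this measure has the same conditional intensity as the smaller measure \(\kappa_\ell\). Hence a.s.\@ \(K_{s_+}(x,x)=K_{s_-}(x,x)\) for \(\nu\)-a.e.\@ \(x\).

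Any \(F\in B_{s_+}\ominus B_{s_-}\) satisfies \(|F(x)|^2\le\|F\|^2(K_{s_+}-K_{s_-})(x,x)\), so it vanishes in \(L^2(\nu)\). Thus \(K_{s_+}=K_{s_-}\), which means that \(H(r)u(r,z)=0\) for a.e.\@ \(r\in(s_-,s_+)\) and all \(z\).

Suppose that \(s_-<s_+\). Taking \(z=0\) shows that \(H=\operatorname{diag}(0,1)\) on this interval. Then \(u_2(r,\cdot)\equiv0\) there, so \(K_{s_+}\equiv0\) by (F2). In particular \(\int_0^{s_+}H_{11}=K_{s_+}(0,0)=0\). By (F1) this contradicts the absence of a linear term. So \(s_-=s_+\) a.s. Together with Lemma~\ref{lem.krein} and~\eqref{eq.dimension}, this proves \textit{i}), \textit{ii}) and \textit{iii}) on \(\{\ell<\tau(\infty)\}\).

\emph{The total type is \(2\pi\rho(\nu)\).} The number \(\kappa_\ell(A)\) is the trace of an orthogonal projection compressed to \(L^2(A,\nu)\), so it is at most \(\dim L^2(A,\nu)\). With~\eqref{eq.dimension} this gives \(\tau(\infty)\le2\pi\rho(\nu)\).

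If strict inequality has positive probability, then so does the invariant event \(\{\tau(\infty)<\ell<2\pi\rho(\nu)\}\) for some \(\ell\). Condition on it, which preserves stationarity. Let \(A_k=[k,k+1)\), and let \(\tilde\nu\) equal \(\nu/(1+\nu(A_k))\) on \(A_k\). Let \(\Pi\) be the projection in \(L^2(\dd x)\) onto functions with Fourier transform supported in \([-\ell/2,\ell/2]\). Define
\[
W\colon L^2(\dd x)\to L^2(\tilde\nu),\qquad WF\defeq\Pi F .
\]
Since \(\tilde\nu(A_k)\le1\), the Plancherel--P\'olya inequality shows that \(W\) is bounded. Its range contains \(\mathcal D_\ell\), which is dense in \(L^2(\nu)\) by Lemma~\ref{lem.krein}, and hence in \(L^2(\tilde\nu)\). So the partial isometry \(U\) in the polar decomposition of \(W\) satisfies \(UU^*=\mathrm{Id}\) and \(U^*U\le\Pi\).

The construction commutes with integer translations. Hence \(\Ex\|\one_{A_j}U\one_{A_k}\|_{\mathrm{HS}}^2\) depends only on \(j-k\), and
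\[
\Ex\dim L^2(A_0,\nu)
=\sum_k\Ex\|\one_{A_0}U\one_{A_k}\|_{\mathrm{HS}}^2
=\sum_k\Ex\|\one_{A_k}U\one_{A_0}\|_{\mathrm{HS}}^2
\le\tr(\one_{A_0}\Pi\one_{A_0})=\frac\ell{2\pi}.
\]
The left side equals \(\Ex\rho(\nu)\), which exceeds \(\ell/2\pi\). This is a contradiction.
\end{proof}

\section{Convergence of the canonical systems}\label{sec.convergence}

We now prove Theorem~\ref{thm.main}, and we work under its hypotheses. Reparametrize \(H_N^E\) so that it is trace normed. The time \(b_N\) becomes
\[
s_N\defeq\int_0^{b_N}\tr H_N^E(r)\dd r .
\]
The interval \([0,\infty]\) is compact, so every subsequence has a further subsequence along which
\begin{equation}\label{eq.subseq}
(E,m_N^E,s_N)\lawto(E,m,s),\qquad s\in[0,\infty].
\end{equation}
Fix such a subsequence. Our goal is to show that \(s=s_E\), which we do by bounding \(\tau(s)\) from both sides.

\subsection{Stationarity of the limit}

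\begin{lemma}\label{lem.limit}
Conditionally on \(E\), the law of \(m\) is invariant under real translations. Almost surely, \(m\) has no linear term.
\end{lemma}

\begin{proof}
We have \(m_N^E(\cdot+x)=m_N^{E+x/N}\). The laws of \(E\) and \(E+x/N\) differ by \(o(1)\) in total variation, and \(E\) is independent of \(m_N\). So \((E,m(\cdot+x))\) has the law of \((E,m)\).

Suppose that \(m\) has a linear term \(\gamma z\) with \(\gamma>0\). Then \(-1/m\) is the Stieltjes transform of a measure of mass \(1/\gamma\). By the weak \(L^1\) inequality for such transforms, the set \(\{x\in\R:|m(x+i)|<C\}\) has finite Lebesgue measure for every \(C\). The event \(\{\gamma>0\}\) is invariant, and a stationary random set of finite measure contains \(0\) with probability zero. So \(\mathbb P(\gamma>0,\ |m(i)|<C)=0\) for every \(C\), and therefore \(\gamma=0\) a.s.
\end{proof}

Theorem~\ref{thm.stationary} thus applies to \(\nu\), conditionally on \(E\).

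\subsection{A lower bound on the type}

\begin{proposition}\label{prop.lower}
Almost surely, \(\tau(s)\geq2\pi\sigma'(E)\).
\end{proposition}

\begin{proof}
On \(\{s=\infty\}\) this follows from Theorem~\ref{thm.stationary} and hypothesis \textit{iii}). It remains to treat \(\{s<\infty\}\).

Let \(\xi_j\) be the zeros of the entry \(u_1\) of \(T_N^E(b_N,\cdot)\), and let \(\tilde\sigma_N\defeq\frac1N\sum_j\delta_{E+\xi_j/N}\). By~\eqref{eq.shift}, this entry is a real linear combination of the entries \(u_1,u_2\) of \(T_N(b_N,E+\cdot/N)\). By interlacing, \(\tilde\sigma_N\to\sigma\) in probability. Using the Skorokhod representation, we may assume that this convergence and~\eqref{eq.subseq} hold almost surely. We write \(E_N\to E\) for the resulting copies of the energy.

Let \(a^N\) be the function of Lemma~\ref{lem.monotone} built from \(T_N^E(b_N,\cdot)\). Fix \(y,\delta>0\) and apply the lemma with \(Y=\delta N\). For large \(N\),
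\[
\frac{\log|a^N(iy)|}y\geq\frac1{2\delta}\int\log\Bigl(1+\frac{\delta^2}{(x-E_N)^2}\Bigr)\tilde\sigma_N(\dd x)-\frac{\log2}{\delta N}.
\]
On \(\{s<\infty\}\), the left side converges to \(y^{-1}\log|a_s(iy)|\) by (F1). The integrand on the right is nonnegative and lower semicontinuous in \((x,E_N)\). Letting \(N\to\infty\) and then \(y\to\infty\), we obtain
\[
\frac{\tau(s)}2\geq\frac1{2\delta}\int\log\Bigl(1+\frac{\delta^2}{(x-E)^2}\Bigr)\sigma(\dd x)
=\int_0^\infty\frac{\sigma([E-\delta r,E+\delta r])}{\delta r}\frac{\dd r}{1+r^2}.
\]
Since \(E\) has a density, \(\sigma\) is a.s.\@ differentiable at \(E\). By Fatou's lemma, the lower limit of the right side as \(\delta\to0\) is at least \(2\sigma'(E)\int_0^\infty\dd r/(1+r^2)=\pi\sigma'(E)\).
\end{proof}

\subsection{An upper bound on the type}

\begin{proposition}\label{prop.upper}
Almost surely, \(\Ex[\tau(s)\mid E]\le2\pi\sigma'(E)\).
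\end{proposition}

\begin{proof}
Let \(\phi_N\) be the phase of the trace normed version of \(H_N^E\), and fix \(S,L>0\). The phase is monotone in time, and it crosses a zero of \(u_1\) each time it increases by \(\pi\). By interlacing,
\[
\phi_N(s_N\wedge S,L)\le\phi_N(s_N,L)\le\pi\bigl(N\sigma_N([E,E+L/N])+3\bigr).
\]
Let \(h\geq0\) be continuous with compact support, and let \(h_N(x)\) be the average of \(h\) over \([x-L/N,x]\). Since \(E\) is independent of \(H_N\), Fubini's theorem gives
\[
\Ex\bigl[h(E)\,\phi_N(s_N\wedge S,L)\bigm|H_N\bigr]
\le\frac\pi{|I|}\Bigl(L\int h_N\dd\sigma_N+3\int h\dd x\Bigr).
\]
The right side converges in probability to a constant. By~\eqref{eq.phase} we have \(0\le\phi_N(s_N\wedge S,L)\le SL\), so the left side is bounded. By (F1), \(\phi_N(s_N\wedge S,L)\) is a continuous function of \((m_N^E,s_N)\). Passing to the limit,
\[
\Ex\bigl[h(E)\,\phi(s\wedge S,L)\bigr]\le\frac\pi{|I|}\Bigl(L\int h\dd\sigma+3\int h\dd x\Bigr).
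\]
Divide by \(L\) and let \(L\to\infty\), using~\eqref{eq.cartwright}. Then let \(S\to\infty\). This gives
\[
\Ex[h(E)\tau(s)]\le\frac{2\pi}{|I|}\int h\dd\sigma .
\]
So the measure \(\one_I(x)\,\Ex[\tau(s)\mid E=x]\dd x\) is dominated by \(2\pi\sigma\). Being absolutely continuous, it is dominated by \(2\pi\sigma'(x)\dd x\).
\end{proof}

\subsection{Convergence of coefficient matrices and transfer matrices}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Propositions~\ref{prop.lower} and~\ref{prop.upper} show that \(\tau(s)=2\pi\sigma'(E)\) a.s. This is less than \(\tau(\infty)\) by hypothesis \textit{iii}) and Theorem~\ref{thm.stationary}, so \(s<\infty\). Apply Theorem~\ref{thm.stationary}\,\textit{i}) conditionally on \(E\), with \(\ell=2\pi\sigma'(E)\). It gives \(s=s_E\) a.s.

The limit in~\eqref{eq.subseq} is therefore the same for all subsequences, and the full sequence converges. By (F1), both \(\int_0^{b_N}H_N^E\) and \(T_N^E(b_N,\cdot)\) are functions of \((m_N^E,s_N)\) that are continuous wherever the second argument is finite. The continuous mapping theorem gives the result. For finitely many sequences \(b_N\), include all the corresponding times in~\eqref{eq.subseq}.
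\end{proof}

\section{Jacobi matrices and operator level universality}\label{sec.jacobi}

In this section \(H_N\) is the system of a random probability measure \(\mu_N\), and \(b_N=n\). Since \(v_k(z)^\tp=v_k(0)^\tp T_N(k,z)\), we have
\[
\int_0^nH_N^E(r)\dd r=\frac1N\sum_{k<n}v_k(E)v_k(E)^\tp .
\]
The function \(m_N^E\) has spectral measure \(\nu_N^E\), and the kernel of \(H_N^E\) at time \(n\) is the rescaled Christoffel--Darboux kernel. The polynomial \(p_n\) is a real combination of \(u_1(n,\cdot)\) and \(u_2(n,\cdot)\). By interlacing, we may therefore define \(\sigma_N\) from the zeros of \(p_n\).

\subsection{Christoffel--Darboux kernels}

\begin{proof}[Proof of Corollary~\ref{cor.kernels}]
Since \(\mu_N\) has mass \(1\), the weak \(L^1\) inequality gives \(\mathbb P(|m_N^E(i)|>C)=O(1/C)\) uniformly in \(N\). So every subsequence has a further subsequence along which \((E,\nu_N^E,m_N^E)\) converges in law to \((E,\nu,m)\) with \(m\) finite. Compact convergence of Herglotz functions implies vague convergence of their measures, so \(m\) has spectral measure \(\nu\). As \(\rho(\nu)>0\), it maps \(\UHP\) into \(\UHP\).

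Theorem~\ref{thm.main} gives convergence of the transfer matrices, and hence of the kernels by (F2). The limit is \(K^\nu_{2\pi\sigma'(E)}\). By Theorem~\ref{thm.stationary}\,\textit{ii}) it depends only on \((E,\nu)\), so the full sequence converges.

Given \((E,\mu_N)\), the points \(N(x_j-E)\) are determinantal with respect to \(\nu_N^E\), with the rescaled kernel \(K\). For continuous \(h\colon\R\to[0,1]\) with compact support, the conditional expectation of \(\prod_j\bigl(1-h(N(x_j-E))\bigr)\) is
\[
\sum_{k\geq0}\frac{(-1)^k}{k!}\int\det\bigl[K(y_i,y_j)\bigr]_{i,j\le k}\prod_{j\le k}h(y_j)\,\nu_N^E(\dd y_j).
\]
By Hadamard's inequality, this series is continuous under compact convergence of positive semi-definite kernels and vague convergence of measures. It takes values in \([0,1]\), so its expectation converges. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.fixed}]
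Take \(\mu_N=\mu\) and \(N=n\), and let \(I\) be a bounded subset of \(\{\mu'>0\}\) of positive measure. By Lebesgue's differentiation theorem, \(\nu_n^E\to\nu=\mu'(E)\dd x\) a.s. This measure has \(\rho(\nu)=\infty\), and its spaces are the Paley--Wiener spaces, with
\[
K^\nu_\ell(z,w)=\frac{\sin(\ell(z-\bar w)/2)}{\pi\mu'(E)(z-\bar w)}.
\]
By Corollary~\ref{cor.kernels}, \(\bigl(E,\frac1n\sum_{k<n}p_k(E)^2\bigr)\) converges in law to \((E,\sigma'(E)/\mu'(E))\). The first coordinate does not depend on \(n\) and the limit is a function of it, so the convergence holds in probability.
\end{proof}

\subsection{The density of states}

\begin{proof}[Proof of Theorem~\ref{thm.matrices}\,\textit{i})]
By Fatou's lemma and the hypothesis \(\rho(\nu)=g(E)\), the expected number of distinct atoms of \(\mu_N\) is at least \((1-o(1))N\). So \(p_n\) is defined with probability tending to one.

We first reduce to deterministic measures. Let \(\mathcal Q_N\) be the conditional law of \((E,\nu_N^E)\) given \(\mu_N\). These random laws are tight because their means converge. Pass to a subsequence and use the Skorokhod representation, so that a.s.
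\[
\mathcal Q_N\to\mathcal Q,\qquad\sigma_N\to\sigma\ \text{vaguely},\qquad\frac1N\sum_j\delta_{\lambda_j}\to g\dd x .
\]
The mean of \(\mathcal Q\) is the law of \((E,\nu)\). Hence \(\mathcal Q\) is a.s.\@ carried by pairs with \(\rho(\nu)=g(E)\). It is enough to fix such a sample and show that \(\sigma=\sigma_t\).

Between two zeros of \(p_n\) there is an atom of \(\mu_N\). So \(\sigma_N\) is tight, \(\sigma(\R)=t\), and \(\sigma\le g\dd x\). Let \(x_1,\dots,x_n\) be the zeros of \(p_n\). By the Christoffel--Darboux formula, \(K_{N,n}(x,x)\) is a positive multiple of \(-p_n^2\,(p_{n-1}/p_n)'\), and \(p_{n-1}/p_n\) has positive residues. We can therefore write
\[
K_{N,n}(x,x)=e^{2Nc_N}\prod_{j=1}^n\Bigl|\frac{x-x_j}{i-x_j}\Bigr|^2\ \sum_{j=1}^n\omega_j\Bigl|\frac{i-x_j}{x-x_j}\Bigr|^2,
\]
with \(c_N\in\R\), \(\omega_j>0\) and \(\sum_j\omega_j=1\).

For \(x\in I\), the last sum is bounded below by a positive constant. It is \(O(N^4)\) unless \(x\) is within \(N^{-2}\) of a zero, which excludes a set of measure \(O(1/N)\). The map \(y\mapsto\log|(\cdot-y)/(i-y)|\) is bounded and continuous with values in \(L^1(I)\). Consequently
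\begin{equation}\label{eq.potential}
\frac1{2N}\log K_{N,n}(x,x)-c_N\longrightarrow U(x)\defeq\int\log\Bigl|\frac{x-y}{i-y}\Bigr|\sigma(\dd y)
\qquad\text{in measure on }I.
\end{equation}

We have \(K_{N,n}(x,x)\geq p_0^2=1\) everywhere. The set \(\{\sigma'<g\}\) has positive measure because \(t<1\). Corollary~\ref{cor.kernels}, applied to our fixed sequence with \(E\) restricted to this set, shows that \(K_{N,n}(x,x)/N\) is bounded in measure there. By~\eqref{eq.potential}, \(c_N\) converges to a finite \(c\), and
\[
U+c\geq0\ \text{ a.e.\@ on }I,\qquad U+c=0\ \text{ a.e.\@ on }\{\sigma'<g\}.
\]
Now let \(\tilde\sigma\le g\dd x\) be any measure of mass \(t\). Then
\[
\mathcal E(\tilde\sigma)-\mathcal E(\sigma)=-2\int(U+c)\dd(\tilde\sigma-\sigma)+\mathcal E(\tilde\sigma-\sigma).
\]
The first term is nonnegative, because \(\tilde\sigma\le\sigma\) wherever \(U+c>0\). The second is the logarithmic energy of a compactly supported signed measure of mass zero, so it is positive unless \(\tilde\sigma=\sigma\). Hence \(\sigma=\sigma_t\).
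\end{proof}

\subsection{Convergence of the Weyl--Titchmarsh functions}

The measure \(\nu\) determines \(m\) only up to a real constant, which we now identify.

\begin{proof}[Proof of Theorem~\ref{thm.matrices}\,\textit{ii})]
As in the proof of Corollary~\ref{cor.kernels}, let \((E,\nu,m)\) be a subsequential limit. Then \(m\) has spectral measure \(\nu\), and it has no linear term by the argument of Lemma~\ref{lem.limit}. Since \(\nu\) has mean density \(g(E)\), we have \(\Im m(iy)\to\pi g(E)\) a.s.\@ as \(y\to\infty\).

Consider the probability densities
\[
g_{N,y}(x)\defeq\frac1\pi\Im m_N(x+iy/N).
\]
Let \(N\to\infty\) along the subsequence and then \(y\to\infty\). In this iterated limit, \(g_{N,y}(E)\to g(E)\) in probability. Both \(g_{N,y}\) and \(g\) have integral \(1\), so by dominated convergence
\[
\Ex\|g_{N,y}-g\|_{L^1(\R)}=2\,\Ex\int_I(g-g_{N,y})_+\dd x\longrightarrow0 .
\]
The functions \(\Re m_N(\cdot+iy/N)\) and \(\Re m_g\) are the Hilbert transforms of \(g_{N,y}\) and \(g\), up to a common factor. By Kolmogorov's weak \(L^1\) inequality, their difference at \(E\) tends to \(0\) in probability. Hence \(m(iy)\to m_g(E)\) in probability, and
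\[
m(z)=m_g(E)+\lim_{y\to\infty}\int\Bigl(\frac1{x-z}-\frac1{x-iy}\Bigr)\nu(\dd x),
\]
with the limit taken in probability. So \(m\) is a function of \((E,\nu)\), and the full sequence converges. The remaining claims follow from part \textit{i}) and Theorem~\ref{thm.main}.
\end{proof}

\subsection{Convergence to the stochastic sine operator}

\begin{proof}[Proof of Corollary~\ref{cor.sine}]
By~\cite[Proposition~3]{VV23}, the system~\eqref{eq.sine} has spectral measure \(\sum_j\gamma_j\delta_{\Lambda_j}\). Here \((\Lambda_j)\) is a \(\sine\) process, and the \(\gamma_j\) are independent Gamma variables with shape \(\beta/2\) and mean \(2\), independent of the points.

Let \(m_\beta\) be its Weyl--Titchmarsh function. The system \(\tilde R_\beta(\cdot/y)\) has Weyl--Titchmarsh function \(m_\beta(y\,\cdot)\), and it converges to \(I_2/2\) as \(y\to\infty\). By continuity of the Weyl--Titchmarsh function in the coefficient matrix~\cite[Chapter~5]{Rem}, \(m_\beta(iy)\to i\) a.s.

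Write \(w_j=\gamma_j/\sum_k\gamma_k\) with independent Gamma variables as above. The law of large numbers and the hypothesis on the eigenvalues give
\[
(E,\nu_N^E)\lawto(E,\nu),\qquad\nu=\sum_j\frac{\gamma_j}2\,\delta_{\Lambda_j/(2\pi g(E))}.
\]
The \(\sine\) process has density \(1/2\pi\) a.s.~\cite{VV09}. So the support density and the mean density of \(\nu\) both equal \(g(E)\), and Theorem~\ref{thm.matrices} applies. Since \(\Im m_g(E)=\pi g(E)\), the function with spectral measure \(\nu\) and limit \(m_g(E)\) at \(i\infty\) is
\[
m(z)=\Re m_g(E)+\pi g(E)\,m_\beta\bigl(2\pi g(E)z\bigr).
\]

Put \(X=X(m_g(E))\), so that \(\det X=\pi g(E)\). If \(f\) solves the sine system with spectral parameter \(2\pi g(E)z\), then \(X^{-1}f\) solves the system with coefficient matrix \(2X^\tp\tilde R_\beta X\) and parameter \(z\). The Weyl--Titchmarsh function of this system is \(m\). By (F1), it is a time change of the limit \(H\) in Theorem~\ref{thm.matrices}.

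As \(\det\tilde R_\beta=1/4\), its type at time \(r\) is \(2\pi g(E)r\). The type \(2\pi\sigma_t'(E)\) is therefore reached at \(r=\sigma_t'(E)/g(E)\), which gives the stated limit.
\end{proof}

\end{document}
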